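# Semilattice Polymorphisms of Digraphs and a Dichotomy for Non-Linear Meta-Questions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The meta-question for a set of identities asks whether a given finite relational structure has polymorphisms satisfying them. The classical sources of tractable constraint satisfaction problems (semilattices, lattices, median algebras, cosets of groups) are defined by idempotent identities with nested operations. The meta-questions for such identities have so far been studied one at a time.

We prove a general theorem about them. For every finite set of idempotent identities that defines a locally finite variety, the meta-question is NP-complete, apart from two degenerate cases in which it is trivial. Hardness holds more generally whenever the identities forbid some sparse partial operation table, and it holds in a promise form. In particular, it is NP-complete to decide whether a structure is preserved by the operation $x-y+z$ of some abelian group, a case left open by Bodirsky and Weiß.

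When the identities hold in semilattices, the hardness persists for digraphs. Thus it is NP-complete to decide whether a digraph admits a semilattice polymorphism, even for reflexive graphs, for bipartite digraphs, and for cores. This solves the open problem of Hell, Rafiey and Rafiey, who showed that the conservative version is polynomial.

## 1 Background and Motivation

### 1.1 CSPs and meta-questions

For a finite relational structure $\mathbb H$, the problem CSP($\mathbb H$) asks whether an input structure has a homomorphism to $\mathbb H$. Its complexity is determined by the identities satisfied by the polymorphisms of $\mathbb H$ [Bul17, Zhu20]. To apply a tractability theorem to a particular structure, one has to test whether suitable polymorphisms exist. Such a test is called a *meta-question*.

An identity is *linear* if each side has at most one operation symbol. For linear identities there are general results. Chen and Larose [CL17] proved a hardness theorem for identities with exactly one symbol on each side. It rests on the difficulty of finding the core, so it does not apply to idempotent operations. Idempotent linear conditions, in contrast, are often easy to test. This is true of all those that imply bounded width, such as majority [CL17], and a polynomial time test for Maltsev polymorphisms has been announced by Delić and Syed [DS26].

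The oldest tractability conditions are not linear. Semilattice operations are associative, and so are the groups behind the coset operation $xy^{-1}z$ [JCG97, FV98]. For conditions of this kind we know only of results on individual cases.

- Green and Cohen [GC08] proved that it is hard to find orderings of the domains that make given constraints max-closed.
- Chen and Larose [CL17] proved that the meta-question for semilattices is NP-complete when the number of relations is unbounded.
- Bodirsky and Weiß [BW26] proved that the meta-question for coset operations is NP-complete, using groups of order $4p$. They left the abelian case open. They also introduced promise versions of meta-questions.

### 1.2 Graph theoretic motivation

Hell, Rafiey and Rafiey [HRR16] gave a polynomial time algorithm for recognizing the digraphs with a *conservative* semilattice polymorphism. These are the bi-arc digraphs. Among reflexive graphs they are the interval graphs, and among bipartite digraphs they are the two-directional orthogonal ray digraphs. The paper closes by asking for the complexity of the same question without conservativity.

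Reflexive graphs with a semilattice polymorphism were studied by Hell and Siggers [HS14]. Siggers [Sig14] showed that distributive lattice polymorphisms can be detected in polynomial time on reflexive graphs without twins. There is a general translation from structures to digraphs, due to Bulín, Delić, Jackson and Niven [BDJN15], but its preservation theorem concerns linear identities and does not answer the question.

### 1.3 Our contributions

Fix a finite set $\Sigma$ of identities, which we call a *condition*.

> **Problem** Meta($\Sigma$).
> *Input:* A finite relational structure $\mathbb H$, with each relation given as a list of tuples.
> *Goal:* Decide whether $\mathbb H$ has polymorphisms satisfying $\Sigma$.

A condition is *locally finite* if all its finitely generated models are finite. We classify all the idempotent ones.

**Theorem 1.1 (Dichotomy Theorem).** *Let $\Sigma$ be an idempotent, locally finite condition.*

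1. *If $\Sigma$ is satisfied by projections on a two-element set, then every structure admits $\Sigma$.*
2. *If $\Sigma$ has no finite model with at least two elements, then exactly the one-element structures admit $\Sigma$.*
3. *In all other cases* Meta($\Sigma$) *is NP-complete, even for structures whose relations are all binary.*

The cause of the hardness is more general than local finiteness. A *sparse table* is a finite list of requirements $t(a_1,\dots,a_k)=b$, any two of which have at most one element in common. We call $\Sigma$ *restrictive* if, for a suitably non-trivial term $t$, some sparse table occurs in no finite model of $\Sigma$. Precise definitions are in Section 2.2.

**Theorem 1.2 (Main Theorem).** *Let $\Sigma$ be a restrictive condition, and let $\Sigma'$ be any condition that has a finite idempotent model with at least two elements. There is a polynomial time reduction from* SAT *that maps satisfiable formulas to binary structures admitting $\Sigma'$, and unsatisfiable formulas to binary structures not admitting $\Sigma$.*

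*In particular, if $\Sigma$ has a finite model with at least two elements, then* Meta($\Sigma$) *is NP-complete.*

When $\Sigma'$ implies $\Sigma$, this says that the promise meta-question of [BW26] for the pair is NP-hard.

**Corollary 1.3.** *The meta-question is NP-complete for semilattices, lattices, modular lattices, distributive lattices, median algebras, coset operations of groups, and coset operations of abelian groups. It is even NP-hard to distinguish structures preserved by $x+y+z$ in some vector space over $\mathbb F_2$ from structures preserved by the coset operation of no group.*

The reduction of Theorem 1.2 uses many relations. For conditions that hold in ordered structures, very few are needed.

**Theorem 1.4.** *Let $\Sigma$ be a restrictive condition.*

1. *If $\Sigma$ holds in distributive lattices, then* Meta($\Sigma$) *is NP-complete for structures with two binary relations.*
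2. *If $\Sigma$ holds in semilattices, then* Meta($\Sigma$) *is NP-complete for bipartite digraphs, for reflexive graphs, and for rigid digraphs.*

Part 2 answers the question of [HRR16], and it settles the semilattice problem for every signature.

**Corollary 1.5.** *Deciding whether a digraph admits a semilattice polymorphism is NP-complete. The same holds for structures of any fixed signature that has a relation of arity at least two. If all relations are unary, the answer is always yes.*

Section 3 gives examples of restrictive conditions. Section 4 contains the main reduction, and Section 5 deduces Theorems 1.1 and 1.2. Section 6 treats digraphs. In Section 7 we show that Theorem 1.4 needs some hypothesis beyond restrictiveness.

## 2 Preliminaries and Notation

### 2.1 Structures and conditions

We write $[n]=\{1,\dots,n\}$. Structures are finite and non-empty. A *polymorphism* of $\mathbb H$ is an operation on its universe that preserves each relation when applied coordinatewise. An operation $f$ is *idempotent* if $f(x,\dots,x)=x$ for all $x$.

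A *condition* $\Sigma$ is a finite set of identities in a finite, non-empty set of operation symbols of positive arity. A *model* of $\Sigma$ is an algebra satisfying these identities, and $\Sigma$ is *idempotent* if the operations of all its models are. The structure $\mathbb H$ *admits* $\Sigma$ if the symbols can be interpreted by polymorphisms of $\mathbb H$ so that its universe becomes a model. The operation tables are a certificate that can be checked in polynomial time, so Meta($\Sigma$) is in NP.

We say that $\Sigma$ *holds in semilattices* if its symbols can be replaced by terms in $\wedge$ so that the identities become true in every semilattice. Every structure with a semilattice polymorphism then admits $\Sigma$. *Holding in distributive lattices* is defined in the same way, with terms in $\wedge$ and $\vee$.

A digraph is *bipartite* if no vertex has both an in-arc and an out-arc. A *reflexive graph* is a symmetric digraph with a loop at every vertex. A digraph is *rigid* if the identity is its only endomorphism. A rigid digraph is a core, and all its polymorphisms are idempotent.

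### 2.2 Sparse tables

**Definition 2.1 (Mixing operation, proper term).** An operation $p:A^k\to A$ is *mixing* if, for each $j\in[k]$, the undirected graph on $A$ with the edges
$$\{a_j,\ p(a_1,\dots,a_k)\},\qquad (a_1,\dots,a_k)\in A^k,$$
is connected. A term of $\Sigma$ is *proper* if it is mixing in every finite model of $\Sigma$.

In other words, $p$ is mixing if it does not act as a projection on any quotient with at least two elements.

**Definition 2.2 (Sparse table).** A *sparse $k$-ary table* $T$ consists of a finite set $P$ of *points* and a set of *entries*. Each entry is a tuple $(a_1,\dots,a_k;b)$ of $k+1$ distinct points, and any two entries have at most one point in common. An operation $t:V^k\to V$ *realizes* $T$ if there is an injection $\iota:P\to V$ such that $t(\iota(a_1),\dots,\iota(a_k))=\iota(b)$ for every entry.

**Definition 2.3 (Restrictive condition).** A condition is *restrictive* if it is idempotent and there are a proper term $t$ and a sparse table $T$ such that $t$ does not realize $T$ in any finite model.

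### 2.3 Cubes

Let $A$ be a finite set with $q\ge2$ elements, and let $\mathbf A$ be the algebra on $A$ whose operations are *all* the idempotent operations. A *cube* is an algebra isomorphic to a finite power $\mathbf A^d$. A *character* of a cube is a homomorphism from it to $\mathbf A$. We often use two facts:

- any two distinct elements of a cube are separated by a character, namely a coordinate;
- every constant map to $A$ is a character, by idempotence.

A tuple $(y_1,\dots,y_r)$ in a cube is *free* if every element of $A^r$ equals $(\chi(y_1),\dots,\chi(y_r))$ for some character $\chi$.

A structure is *$A$-cubical* if its universe can be made into a cube all of whose operations are polymorphisms. Identities pass to powers, so we have the following.

**Observation 2.4.** *An $A$-cubical structure admits every condition that has an idempotent model with universe $A$.*

## 3 Warm-up: Tables That Cannot Be Realized

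**Lemma 3.1.** *An idempotent condition is restrictive if some binary term is a semilattice operation in all of its models.*

*Proof.* A commutative binary operation is mixing, since in both graphs of Definition 2.1 any two elements $a,b$ are joined to $a\wedge b$. The table with entries
$$(x,y;a),\qquad (a,z;b),\qquad (y,z;c),\qquad (x,c;d)$$
is sparse. In a realization, associativity would give $\iota(b)=\iota(d)$. ∎

A *heap* is a set with an operation $m$ satisfying
$$m(x,x,y)=y=m(y,x,x),\qquad m(m(u,v,x),y,z)=m(u,v,m(x,y,z)).$$
It is well known that these are exactly the coset operations $xy^{-1}z$ of groups. The group is abelian exactly when $m(x,y,z)=m(z,y,x)$ also holds.

**Lemma 3.2.** *The conditions defining heaps and abelian heaps are restrictive.*

*Proof.* The first two identities show that the three graphs of Definition 2.1 are complete. Thus $m$ is proper.

Take the graph of the ordinary three-dimensional cube, with its vertices properly coloured black and white. The points of the table are its twelve edges and one further point $\infty$. Walk around each face from a black vertex, and let $e_1,e_2,e_3,e_4$ be the edges in the order met. Five of the faces give the entry $(e_1,e_2,e_3;e_4)$, and the sixth gives $(e_1,e_2,e_3;\infty)$. Two faces share at most one edge, so the table is sparse.

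Suppose $\iota$ realizes it in a group. Give a step along an edge $e$ the weight $\iota(e)$ from black to white, and $\iota(e)^{-1}$ from white to black. The first five entries say that the product of the weights around each of five faces is $1$. These faces form a disc whose boundary is that of the sixth face, so the product around the sixth face is also $1$. For that face we get $\iota(\infty)=\iota(e_4)$, a contradiction. ∎

**Lemma 3.3.** *Let $\Sigma$ be idempotent and locally finite, and suppose it is not satisfied by projections on a two-element set. Then $\Sigma$ is restrictive.*

*Proof.* We first find a proper term, by a standard composition (cf. [Tay77]). For terms $f,g$ of arities $r,s$, put
$$f*g=f\big(g(x_{11},\dots,x_{1s}),\dots,g(x_{r1},\dots,x_{rs})\big).$$
By idempotence, both $f$ and $g$ are obtained from $f*g$ by identifying variables. Let $t$ be the $*$-product of all the symbols of $\Sigma$, and let $k$ be its arity.

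Suppose that in some finite model the $j$-th graph of $t$ is disconnected. The value of $t$ always lies in the component of its $j$-th argument. Hence the value of each basic operation lies in the component of one fixed argument. The components therefore form a quotient model, with at least two elements, whose operations are projections. This contradicts the hypothesis, so $t$ is proper.

Let $N$ be the size of the free model on $2^k-1$ generators. Consider the table on $[N+2^k]$ with entries
$$(i+1,\ i+2,\ i+4,\ \dots,\ i+2^{k-1};\ i+2^k),\qquad 0\le i\le N.$$
It is sparse, because the differences $2^a-2^b$ with $a>b$ are all distinct. In a realization, the images of the first $2^k-1$ points would generate the images of all the points. They would thus generate more than $N$ elements, which is impossible. ∎

## 4 The Reduction

Everything else follows from the next theorem, which mentions no identities.

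**Theorem 4.1.** *Fix a finite set $A$ with $q\ge2$ elements and a sparse $k$-ary table $T$. From a formula one can compute in polynomial time a binary structure $\mathbb H$, containing $A$ as a subset preserved by all polymorphisms, with the following properties.*

1. *If the formula is satisfiable, then $\mathbb H$ is $A$-cubical.*
2. *If it is not, then every $k$-ary polymorphism of $\mathbb H$ whose restriction to $A$ is mixing realizes $T$.*

Let $P$ be the set of points of $T$ and $m$ the number of its entries. We may assume that $m\ge2$ and that every point lies in an entry. Indeed, we can add entries that each use at most one old point, and a realization of the larger table gives one of $T$.

### 4.1 Informal description

We start from a colouring problem. Each variable gets a copy of a set $X$, the *selector*, with marked elements $x_1,\dots,x_k$. A polymorphism $t$ chooses a colour for the variable through the value $t(x_1,\dots,x_k)$.

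For each forbidden combination of $m$ colours, we glue $m$ copies of the selector together in the pattern of $T$. If $t$ chooses the forbidden combination, then it realizes $T$.

The difficulty is the converse: from a good colouring we must make the whole structure into a cube. For this, the selector carries one cube structure per colour. In the structure for colour $c$, every element of another colour is free together with $x_1,\dots,x_k$, so gluing at that element imposes no constraint. The PCP theorem lets us arrange that this is the situation in all but at most one of the $m$ glued copies.

### 4.2 A colouring problem

An instance of *Label Cover* is a bipartite graph with parts $U,W$ and at least one edge, together with a map $\pi_{uw}:[L]\to[M]$ for each edge $uw$. A labelling $\gamma:U\to[L]$, $\delta:W\to[M]$ *satisfies* the edge $uw$ if $\pi_{uw}(\gamma(u))=\delta(w)$.

**Theorem 4.2** ([AS98, ALMSS98, Raz98]). *For every $\varepsilon>0$ there are constants $L,M$ and a polynomial time reduction from* SAT *to Label Cover with the following properties. If the formula is satisfiable, some labelling satisfies all edges. Otherwise, every labelling satisfies at most an $\varepsilon$ fraction of the edges.*

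A *clause* is a sequence $((u_1,c_1),\dots,(u_m,c_m))$ of elements of $U\times[L]$. A colouring $\gamma:U\to[L]$ *hits* position $i$ of the clause if $\gamma(u_i)=c_i$. The problem in the next lemma is a case of the SetSAT problem of Brandts, Wrochna and Živný [BWZ21]. It has a short hardness proof because we allow $L$ to be large.

**Lemma 4.3.** *There are a constant $L$ and a polynomial time reduction from* SAT *to sets of clauses with the following properties. If the formula is satisfiable, some colouring hits at most one position of each clause. Otherwise, every colouring hits all positions of some clause.*

*Proof.* Apply Theorem 4.2 with $\varepsilon=1/m$. Include the clause $((u_1,c_1),\dots,(u_m,c_m))$ whenever the $u_i$ have a common neighbour $w$ for which the $m$ values $\pi_{u_iw}(c_i)$ are distinct.

Suppose $(\gamma,\delta)$ satisfies all edges. If $\gamma$ hits position $i$ of this clause, then $\pi_{u_iw}(c_i)=\delta(w)$. This happens for at most one $i$.

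Conversely, suppose $\gamma$ hits no clause in all positions. Then at each $w$ the expression $\pi_{uw}(\gamma(u))$ takes fewer than $m$ values as $u$ ranges over the neighbours of $w$. Let $\delta(w)$ be the most frequent value. The labelling $(\gamma,\delta)$ satisfies more than a $1/m$ fraction of the edges, so the formula is satisfiable. ∎

We fix this $L$ from now on.

### 4.3 The selector

**Lemma 4.4.** *There are a finite set $X$, distinct elements $x_1,\dots,x_k\in X$, maps $e_{\bar a}:X\to A$ for $\bar a\in A^k$, a map $\operatorname{col}:X\to[L]$, and cubes $\mathbf X^1,\dots,\mathbf X^L$ with universe $X$, for which the following hold. Let $X^\circ$ be the set of those $y\in X$ for which the operation $\bar a\mapsto e_{\bar a}(y)$ is mixing.*

1. *Each $e_{\bar a}$ is a surjective character of each $\mathbf X^c$, and $e_{\bar a}(x_j)=a_j$ for all $j$.*
2. *If $y\in X^\circ$ and $\operatorname{col}(y)\ne c$, then $(x_1,\dots,x_k,y)$ is free in $\mathbf X^c$.*

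A projection is not mixing, so statement 1 implies $x_j\notin X^\circ$.

*Proof.* Consider the cubes $F=A^{A^k}$ and $Z=A^{A^k\times[n]}$. The elements of $F$ are the $k$-ary operations on $A$. Call $z\in Z$ *deficient* if, for some $\bar a$, the map $i\mapsto z(\bar a,i)$ is not onto $A$. The proportion of deficient elements is at most $q^{k+1}(1-1/q)^n$. Choose $n$ so that this is at most $1/L$.

We can then partition $Z$ into sets $Z_1,\dots,Z_L$, each at least as large as the set of deficient elements. For each $c$, choose a permutation $\sigma_c$ of $Z$ such that $\sigma_c(Z_c)$ contains all deficient elements. Thus $\sigma_c(z)$ is not deficient when $z\notin Z_c$.

Put $X=F\times Z$ and $e_{\bar a}(p,z)=p(\bar a)$, and let $\operatorname{col}(p,z)=c$ for $z\in Z_c$. Then $X^\circ$ consists of the pairs $(p,z)$ with $p$ mixing. Let $x_j=(p_j,z_j)$, where $p_j(\bar a)=z_j(\bar a,i)=a_j$. Define a permutation of $X$ by
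$$\theta_c(p,z)=\begin{cases}(p,\sigma_c(z))&\text{if $p$ is mixing,}\\ (p,z)&\text{otherwise.}\end{cases}$$
Let $\mathbf X^c$ be the algebra on $X$ for which $\theta_c$ is an isomorphism onto the product cube $F\times Z$.

Statement 1 holds because $\theta_c$ does not change the first component. For statement 2, let $y=(p,z)\in X^\circ$ with $z\notin Z_c$, and let $\bar a\in A^k$ and $b\in A$. Choose $i$ with $\sigma_c(z)(\bar a,i)=b$. Applying $\theta_c$ and then taking the coordinate $(\bar a,i)$ of $Z$ gives a character of $\mathbf X^c$. It sends $y$ to $b$. It sends $x_j$ to $a_j$, since $\theta_c$ fixes $x_j$. ∎

### 4.4 Gluing selectors along the table

For $\bar y=(y_1,\dots,y_m)\in(X^\circ)^m$ we define a set $G(\bar y)$. Take $P$ and $m$ disjoint copies of $X$. If the $i$-th entry of $T$ is $(a_1,\dots,a_k;b)$, identify the elements $x_1,\dots,x_k,y_i$ of the $i$-th copy with $a_1,\dots,a_k,b$, respectively.

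This gives injections $\varphi_i:X\to G(\bar y)$. Their images $B_1,\dots,B_m$ are the *blocks*, and they cover $G(\bar y)$. A block meets other blocks only in points of its entry, and two blocks share at most one point. Put $D=q^{m|X|}$.

**Lemma 4.5 (Gluing Lemma).** *Let $d_1,\dots,d_m\in[L]$, and suppose $d_i=\operatorname{col}(y_i)$ for at most one $i$. Then there is an injection $\eta:G(\bar y)\to A^D$ such that each $\eta\circ\varphi_i$ is a homomorphism from $\mathbf X^{d_i}$ to $\mathbf A^D$.*

*Proof.* Make $B_i$ a cube by transporting $\mathbf X^{d_i}$ along $\varphi_i$. Call a map $G(\bar y)\to A$ *good* if its restriction to every block is a character. There are at most $D$ good maps. It suffices to show that they separate the elements of $G(\bar y)$, since we can then use them, with repetitions, as the coordinates of $\eta$.

Renumber so that $d_i\neq\operatorname{col}(y_i)$ for all $i\ge2$. By Lemma 4.4(2), in every block other than $B_1$ the points of the entry form a free tuple. This gives the following extension property.

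> (E) Suppose characters are given on some of the blocks, including $B_1$, and they agree on common points. Then they extend to a good map.

Indeed, give the remaining points of $P$ arbitrary values. On each remaining block, use freeness to choose a character with the prescribed values on its entry.

Let $g\ne g'$ be elements of $G(\bar y)$. Choose blocks $B\ni g$ and $B'\ni g'$, taking $B=B'$ if this is possible. Note that $g\notin B'$ when $B\ne B'$.

**Case 1: $B_1$ is one of $B,B'$, or it meets $B\cup B'$ in at most one point.** Any characters of $B$ and $B'$ that agree on $B\cap B'$ extend to a good map. To see this, put a suitable constant character on $B_1$ if it is not one of the two, and apply (E). We choose the characters as follows.

- If $B=B'$, take a character separating $g$ from $g'$.
- If $B\cap B'=\emptyset$, take two different constants.
- If $B\neq B'$ and $B\cap B'=\{s\}$, take a character $\chi$ of $B$ with $\chi(g)\ne\chi(s)$, and the constant $\chi(s)$ on $B'$.

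In the remaining cases the blocks $B,B',B_1$ are distinct, and $B_1$ contains points $s_1\in B\setminus B'$ and $s_2\in B'\setminus B$.

**Case 2: $B\cap B'=\emptyset$.** Take a character $\psi$ of $B_1$ with $\psi(s_1)\ne\psi(s_2)$. Put the constant $\psi(s_1)$ on $B$ and the constant $\psi(s_2)$ on $B'$, and apply (E).

**Case 3: $B\cap B'=\{s\}$.** The three blocks form a triangle. Let
$$\Gamma=\{(\psi(s_1),\psi(s_2)) : \psi\text{ is a character of }B_1\}.$$
The constant characters show that $\Gamma$ contains the diagonal of $A$. Moreover, $\Gamma$ is connected as an undirected graph on $A$. Indeed, $s_1,s_2$ correspond to two of $x_1,\dots,x_k,y_1$. If neither is $y_1$, the characters $e_{\bar a}$ give all pairs. If they are $x_j$ and $y_1$, these characters give the edges $\{a_j,e_{\bar a}(y_1)\}$, which form a connected graph because $y_1\in X^\circ$.

Suppose that no good map separates $g$ from $g'$. For $\alpha,\beta\in A$, use freeness in $B'$ to choose a character $\chi'_{\alpha\beta}$ of $B'$ with $s\mapsto\alpha$ and $s_2\mapsto\beta$. Put $f(\alpha,\beta)=\chi'_{\alpha\beta}(g')$.

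Let $\chi$ be any character of $B$, and suppose $(\chi(s_1),\beta)\in\Gamma$. Then $\chi$, $\chi'_{\chi(s)\beta}$ and a suitable character of $B_1$ agree on common points. By (E) and our supposition,
$$\chi(g)=f(\chi(s),\beta).\tag{4.1}$$
In particular, this holds for $\beta=\chi(s_1)$.

By freeness in $B$, the pair $(\chi(s),\chi(s_1))$ can be any element of $A^2$. So (4.1) gives $f(\alpha,\beta')=f(\alpha,\beta)$ whenever $(\beta',\beta)\in\Gamma$. Since $\Gamma$ is connected, $f(\alpha,\beta)$ does not depend on $\beta$. Taking $\chi$ constant in (4.1) gives $f(\alpha,\alpha)=\alpha$.

It follows that $\chi(g)=\chi(s)$ for every character $\chi$ of $B$. Hence $g=s\in B'$, a contradiction. ∎

### 4.5 Proof of Theorem 4.1

**Construction.** Apply Lemma 4.3 to obtain a non-empty set $U$ of variables and a set of clauses. The universe of $\mathbb H$ contains the following disjoint *parts*:

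- the set $A$;
- a copy $X_u$ of $X$ for each $u\in U$;
- a copy $G_{C,\bar y}$ of $G(\bar y)$ for each clause $C=((u_1,c_1),\dots,(u_m,c_m))$ and each $\bar y\in(X^\circ)^m$ with $\operatorname{col}(y_i)=c_i$ for all $i$.

Each part has at most $q^D$ elements. Let $r$ be least such that $q^r$ is at least the number of parts. Add new elements, lying in no relation, until the universe has exactly $q^{D+r}$ elements.

The relations of $\mathbb H$ are the graphs of the following maps, one relation for each map:

- $e_{\bar a}:X_u\to A$, for all $u\in U$ and $\bar a\in A^k$;
- $\varphi_i:X_{u_i}\to G_{C,\bar y}$, for all $C,\bar y$ as above and all $i\in[m]$.

Since $X$, $m$ and $D$ are fixed, the construction takes polynomial time.

An operation that preserves the graph of a map preserves the domain and the image of the map, and commutes with it. In particular, all polymorphisms of $\mathbb H$ preserve $A$ and each $X_u$.

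**Satisfiable formulas.** Let $\gamma$ hit at most one position of each clause. We embed each part in $A^D$.

For the part $A$ take the diagonal embedding. For $X_u$ take an injective homomorphism $\mathbf X^{\gamma(u)}\to\mathbf A^D$, which exists because $\mathbf X^{\gamma(u)}$ is a cube of dimension at most $D$. For $G_{C,\bar y}$ apply Lemma 4.5 with $d_i=\gamma(u_i)$. Its hypothesis holds, since $d_i=\operatorname{col}(y_i)$ means exactly that $\gamma$ hits position $i$ of $C$.

Give the parts distinct tags from $A^r$, and append its tag to the image of each part. This maps the union of the parts injectively into $A^{D+r}$. Extend the map to a bijection from the universe of $\mathbb H$ to $A^{D+r}$.

Constant coordinates are characters. Therefore each relation of $\mathbb H$ becomes a set $\{(h(x),h'(x)):x\in X\}$, where $h,h'$ are homomorphisms from a single cube $\mathbf X^{\gamma(u)}$ to $\mathbf A^{D+r}$. Such a set is preserved by all the operations of $\mathbf A^{D+r}$. Thus $\mathbb H$ is $A$-cubical.

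**Unsatisfiable formulas.** Let $t$ be a $k$-ary polymorphism whose restriction to $A$ is mixing. For $u\in U$, let $y_u\in X$ be the value of $t(x_1,\dots,x_k)$ in the copy $X_u$. Since $t$ commutes with $e_{\bar a}$, we have $e_{\bar a}(y_u)=t(\bar a)$ for all $\bar a\in A^k$. Hence $y_u\in X^\circ$.

By Lemma 4.3, the colouring $u\mapsto\operatorname{col}(y_u)$ hits all positions of some clause $C=((u_1,c_1),\dots,(u_m,c_m))$. So $\mathbb H$ has a part $G_{C,\bar y}$ with $\bar y=(y_{u_1},\dots,y_{u_m})$. In this part,
$$t(\varphi_i(x_1),\dots,\varphi_i(x_k))=\varphi_i(y_{u_i})\qquad\text{for all }i\in[m].$$
These are exactly the entries of $T$ on the copy of $P$ in $G_{C,\bar y}$. Thus $t$ realizes $T$. ∎

## 5 The Dichotomy Classification

*Proof of Theorem 1.2.* Let $t$ and $T$ witness that $\Sigma$ is restrictive. Let $A$ be the universe of a finite idempotent model of $\Sigma'$ with at least two elements, and apply Theorem 4.1.

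If the formula is satisfiable, then $\mathbb H$ admits $\Sigma'$ by Observation 2.4. Suppose it is unsatisfiable and $\mathbb H$ admits $\Sigma$. The universe of $\mathbb H$ is then a finite model of $\Sigma$ in which $t$ is a polymorphism and $A$ is a subalgebra. Since $t$ is proper, its restriction to $A$ is mixing. Hence $t$ realizes $T$, a contradiction.

The last statement of the theorem is the case $\Sigma'=\Sigma$. ∎

*Proof of Theorem 1.1.* Projections that satisfy $\Sigma$ on a two-element set satisfy it on every set, and they preserve every relation. This gives statement 1. Statement 2 is immediate. In the remaining case $\Sigma$ is restrictive by Lemma 3.3, and Theorem 1.2 applies. ∎

*Proof of Corollary 1.3.* Each of the listed conditions has a two-element model. The semilattice and lattice conditions are restrictive by Lemma 3.1, and the two coset conditions by Lemma 3.2. Median algebras form the variety generated by the two-element majority algebra. This variety is locally finite, so Lemma 3.3 applies to it.

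For the final statement, let $\Sigma$ define heaps, and let $\Sigma'$ define abelian heaps with the additional identity $m(x,y,x)=y$. ∎

## 6 From Many Relations to Digraphs

Say that $\mathbb H'$ *controls* $\mathbb H$ if the universe of $\mathbb H$ can be identified with a subset of that of $\mathbb H'$ so that every idempotent polymorphism of $\mathbb H'$ preserves this subset and restricts to a polymorphism of $\mathbb H$. This relation is transitive. If $\mathbb H'$ controls $\mathbb H$ and admits an idempotent condition, then $\mathbb H$ admits it too.

We will use the fact that an idempotent polymorphism preserves the in-neighbourhood and the out-neighbourhood of each element, with respect to each binary relation.

### 6.1 Two binary relations

We stack copies of the universe, as in the hardness proof of [HRR16].

**Lemma 6.1.** *From a binary structure $\mathbb H$ one can compute in polynomial time a structure $\mathbb H'$ with two binary relations that controls $\mathbb H$. If $\mathbb H$ has distributive lattice polymorphisms, then so does $\mathbb H'$.*

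*Proof.* Let $\mathbb H=\langle V,R_1,\dots,R_n\rangle$ and put $R_0=V^2$. The universe of $\mathbb H'$ is the union of the *rows* $\{i\}\times V$ for $0\le i\le n$. Its relations are
$$E_1=\{((i,x),(i+1,x)): 0\le i<n,\ x\in V\},$$
$$E_2=\{((i,x),(i,y)): 0\le i\le n,\ (x,y)\in R_i\}.$$
Row $0$ is the $E_2$-out-neighbourhood of any of its elements, so an idempotent polymorphism preserves it. By $E_1$, the polymorphism preserves every row and acts in the same way on all of them. By $E_2$, this common operation preserves each $R_i$.

Given a distributive lattice on $V$ that preserves the relations, place a copy of it on each row, and put row $i$ entirely below row $i+1$. This ordinal sum is a distributive lattice. Take two pairs from the same relation $E_j$. If they start in different rows, their meet and join are the pairs themselves. If they start in the same row, their meet and join are computed in $V$, and so lie in $E_j$. ∎

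### 6.2 Bipartite digraphs and reflexive graphs

The next construction is a Płonka sum [Pło67] over the power set digraph of Feder and Vardi [FV98].

**Lemma 6.2.** *From a structure $\mathbb H=\langle V,E_1,E_2\rangle$ with two binary relations one can compute in polynomial time a bipartite digraph and a reflexive graph, each of which controls $\mathbb H$. If $\mathbb H$ has a semilattice polymorphism, then so do both.*

*Proof.* We define a fixed digraph $Q$. It has five *main* vertices $u_1,u_2,w_0,w_1,w_2$ and all six arcs $u_iw_j$. Each $u_i$ also has two private out-neighbours, and each $w_j$ has two private in-neighbours. We call these ten vertices *pendants*.

Let $V_s=V$ for a main vertex $s$, and let $V_s$ be a singleton for a pendant. Assign to each arc $ss'$ a relation $\rho_{ss'}\subseteq V_s\times V_{s'}$:

- $\rho_{u_2w_1}=E_1$ and $\rho_{u_2w_2}=E_2$;
- the other four arcs between main vertices get the equality relation;
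- the arcs at pendants get the full relation.

For the reflexive version, add to $Q$ the reverse of every arc, with the converse relation, and a loop at every vertex, with the equality relation. The rest of the proof applies to both versions.

For non-empty $S,S'\subseteq V(Q)$, write $S\Rightarrow S'$ if every vertex of $S$ has an out-neighbour in $S'$ and every vertex of $S'$ has an in-neighbour in $S$. The digraph $K$ has two kinds of vertices:

- pairs $(s,x)$ with $x\in V_s$, which form the *fibre* over $s$ and have *support* $\{s\}$;
- sets $S\subseteq V(Q)$ with $|S|\ge2$, each of which is its own support.

There is an arc from $\alpha$ to $\beta$ when $\operatorname{supp}\alpha\Rightarrow\operatorname{supp}\beta$, with the additional requirement $(x,y)\in\rho_{ss'}$ if $\alpha=(s,x)$ and $\beta=(s',y)$.

In the first version, the support of a tail consists of sources of $Q$, and the support of a head consists of sinks. So $K$ is bipartite. In the second version $K$ is reflexive and symmetric.

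*Control.* The fibre over $u_i$ is the set of common in-neighbours of the two vertices lying over its pendants. Likewise, the fibre over $w_j$ is a set of common out-neighbours. Hence an idempotent polymorphism preserves the five main fibres, and the relations $\rho_{ss'}$ between them. The four equality relations force it to act in the same way on all five fibres. This common operation preserves $E_1$ and $E_2$.

*The semilattice.* Given a semilattice polymorphism $\wedge$ of $\mathbb H$, put $(s,x)\wedge(s,y)=(s,x\wedge y)$. For $\alpha,\beta$ not in a common fibre, let $\alpha\wedge\beta$ be the union of their supports, which has at least two elements.

This operation is idempotent and commutative. A product of three vertices, however it is bracketed, is their meet in the fibre if they share one, and is the union of their supports otherwise. So the operation is associative.

Let $\alpha\beta$ and $\alpha'\beta'$ be arcs. The support of a meet is the union of the supports, and $\Rightarrow$ is closed under unions. Thus $\operatorname{supp}(\alpha\wedge\alpha')\Rightarrow\operatorname{supp}(\beta\wedge\beta')$. If both meets lie in fibres, then $\alpha,\alpha'$ lie over one vertex $s$ and $\beta,\beta'$ lie over one vertex $s'$. The additional requirement then holds because $\wedge$ preserves $\rho_{ss'}$. ∎

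### 6.3 Rigid digraphs

We now mark each vertex by an oriented path. Paths built from single arcs and zigzags are used in [BDJN15]. Here we add one further path, which receives the meets of the others.

**Lemma 6.3.** *In Lemma 6.2, one can also compute a rigid digraph with the same two properties.*

*Proof.* Start from the bipartite digraph $K$. Let $V^-$ be the set of vertices whose support consists of sources of $Q$, and $V^+$ the set of those whose support consists of sinks. The other vertices are isolated, and we delete them. Both $V^-$ and $V^+$ are closed under the semilattice of Lemma 6.2 whenever it is defined. Write $V^-=\{v_1,\dots,v_n\}$, and note that $n\ge2$.

Let $Y_0$ be the oriented path consisting of an arc $s_0\to s_1$ followed by the zigzags
$$s_j\to b_j\leftarrow a_j\to s_{j+1},\qquad j=1,\dots,n.$$
For $i\in[n]$, obtain $Y_i$ from $Y_0$ by deleting $a_i,b_i$ and adding the *chord* $s_i\to s_{i+1}$.

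Add disjoint copies of $Y_0,\dots,Y_n$ to the digraph, writing $(i,p)$ for the vertex $p$ of $Y_i$. Add an arc from $(i,s_{n+1})$ to $v_i$ for each $i\in[n]$, and arcs from $(0,s_{n+1})$ to all of $V^-$. Attach paths to $V^+$ in the same way, with all the new arcs reversed. Call the result $K^*$.

The digraph $K^*$ is connected. Its vertices fall into levels so that every arc goes up by one level: $s_j$ and $a_j$ have level $j$, $b_j$ has level $j+1$, the set $V^-$ is level $n+2$, the set $V^+$ is level $n+3$, and the reversed paths lie above. The out-neighbourhoods of vertices in $V^-$ and the in-neighbourhoods of vertices in $V^+$ are unchanged. So $K^*$ controls $\mathbb H$ by the argument of Lemma 6.2.

*The semilattice.* It suffices to define a semilattice on each level so that the arcs between any two consecutive levels are closed under meets. The meet of two vertices on different levels can then be taken to be the lower one.

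On $V^-$ and $V^+$ we keep the operation of Lemma 6.2. Below $V^-$, order the symbols occurring on level $j$ by $b_{j-1}<a_j<s_j$, and put
$$(i,p)\wedge(i',p')=(i\sqcap i',\ \min(p,p')),$$
where $i\sqcap i'=i$ if $i=i'$, and $i\sqcap i'=0$ otherwise. The result is always a vertex, since $Y_0$ contains every symbol. Each level is therefore a subsemilattice of a product of two semilattices.

Consider two arcs from level $j$ to level $j+1$, lying in $Y_i$ and $Y_{i'}$. The case $j=0$ is clear, so let $j\in[n]$. The three arcs of the $j$-th zigzag and the $j$-th chord together form the set $\{a_j,s_j\}\times\{b_j,s_{j+1}\}$, and the chord is its greatest element. If $i=i'=j$, the two arcs are the same chord. Otherwise at least one of them is a zigzag arc, and hence so is their minimum. In this case $i\sqcap i'\neq j$, so that arc is present in $Y_{i\sqcap i'}$.

For two distinct arcs entering $V^-$, the meet of their tails is $(0,s_{n+1})$, which has an arc to every vertex of $V^-$. The levels above $V^+$ are handled symmetrically.

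*Rigidity.* An endomorphism $h$ shifts all levels by the same amount, because $K^*$ is connected. The shift is zero, because $K^*$ is finite. The components below $V^-$ are the paths $Y_i$, so $h$ maps each $Y_i$ into some $Y_{i'}$.

The only vertices of these paths with both an in-arc and an out-arc in $K^*$ are the copies of $s_1,\dots,s_{n+1}$. Hence $h(i,s_j)=(i',s_j)$ for $1\le j\le n+1$.

For $i\ge1$, the chord of $Y_i$ forces $i'=i$. Then $h$ fixes $v_i$, the only out-neighbour of $(i,s_{n+1})$. It follows that $h$ also fixes $(0,s_{n+1})$, the only vertex with arcs to all of $V^-$. So $i'=i$ for $i=0$ as well.

Each remaining vertex of a path is the only in-neighbour or the only out-neighbour of some $(i,s_j)$ with $j\ge1$, so it is fixed too. The same argument applies to $V^+$ and the paths above it. ∎

### 6.4 Proofs of Theorem 1.4 and Corollary 1.5

*Proof of Theorem 1.4.* Apply Theorem 1.2 with $\Sigma'$ the distributive lattice identities, and then apply Lemma 6.1. A satisfiable formula gives a structure with two binary relations and distributive lattice polymorphisms. An unsatisfiable formula gives a structure that does not admit $\Sigma$, because it controls one that does not. This proves statement 1.

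For statement 2, continue with Lemma 6.2 or Lemma 6.3. A satisfiable formula gives a digraph with a semilattice polymorphism, which therefore admits $\Sigma$. An unsatisfiable formula gives a digraph that does not admit $\Sigma$, by transitivity of control. ∎

*Proof of Corollary 1.5.* The statement for digraphs follows from Lemma 3.1 and Theorem 1.4(2). For a relation symbol of larger arity, replace each arc $(x,y)$ by the tuple $(x,y,\dots,y)$, and make all other relations full. This does not change the polymorphisms. If all relations are unary, the minimum in any linear order is a semilattice polymorphism. ∎

All polymorphisms of a rigid digraph are idempotent. So we also obtain the digraph version of another hardness result of [CL17].

**Corollary 6.4.** *Deciding whether a digraph admits a commutative and associative binary polymorphism is NP-complete.*

## 7 A Case Where Many Relations Are Needed

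Unless NP has quasi-polynomial time algorithms, Theorem 1.2 cannot be proved with a fixed signature for every restrictive condition. Abelian heaps are an example.

**Proposition 7.1.** *For each fixed relational signature, one can decide in quasi-polynomial time whether a structure is preserved by the operation $x-y+z$ of some abelian group on its universe.*

*Proof.* Let the structure have $n$ elements. There are at most $n$ abelian groups $G$ of order $n$ up to isomorphism, and they can be listed in time polynomial in $n$. A non-empty $r$-ary relation is preserved by $x-y+z$ exactly when it is a coset of a subgroup of $G^r$. Such a subgroup has a generating set of at most $r\log_2n$ elements.

Since the signature is fixed, we can therefore list $n^{O(\log n)}$ yes-instances that include every yes-instance of size $n$ up to isomorphism. Isomorphism of structures of a fixed signature reduces in polynomial time to graph isomorphism, which is decidable in quasi-polynomial time [Bab16]. We test the input against each structure on the list. ∎

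## 8 Conclusions

The meta-question is NP-complete for every non-degenerate idempotent condition that is locally finite or, more generally, restrictive. Consequently, if P ≠ NP and an idempotent condition with a non-trivial finite model can be tested in polynomial time, then each of its proper terms realizes every sparse table of its arity in some finite model.

For digraphs, conservativity is essential to the algorithm of [HRR16]. Without it the problem is hard already on reflexive graphs, where the conservative version is the recognition of interval graphs.

Sparse tables are not designed to detect laws in which two operations share several arguments, and Lemma 6.2 does not preserve joins. This leaves two natural questions.

**Open Problem 8.1.** What is the complexity of the meta-question for 2-semilattices, that is, idempotent commutative operations satisfying $x(xy)=xy$?

**Open Problem 8.2.** What is the complexity of deciding whether a digraph admits lattice polymorphisms, or distributive lattice polymorphisms?
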